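\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}
\title{Self-orthogonal modules detect complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the commutative artinian Gorenstein local rings over which Tachikawa's second conjecture holds for
arbitrary modules: they are exactly the complete intersections. In any Krull dimension, we show that a Gorenstein
local ring which is not a complete intersection has a non-projective Gorenstein projective module without
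self-extensions in positive degrees.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative noetherian local ring with residue field $k$. Modules are not assumed to be finitely generated.
An $R$-module $M$ is \emph{self-orthogonal} if $\Ext^i_R(M,M)=0$ for all $i\geq 1$.

The Auslander--Reiten conjecture (\cite{AR, ADS}) predicts that a finitely generated module $M$ is projective once $M\oplus R$
is self-orthogonal. For an artinian Gorenstein ring this is Tachikawa's second conjecture (\cite{Ta}), which says that self-orthogonal modules
are projective. For finitely generated modules the conjecture holds over complete intersections (\cite{ADS}), over rings with radical cube
zero (\cite{Ho, HSV}) and over normal Gorenstein rings (\cite{HL, Ar}). It is open for commutative Gorenstein rings in general;
see \cite{BM} for recent work. In the noncommutative case it fails, both for quasi-Frobenius rings (\cite{Sc}) and for finite dimensional
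symmetric algebras (\cite{OA}).

The same question may be asked for arbitrary modules; compare \cite{CX}. The closest earlier work known to us is due to Jorgensen and
\c{S}ega (\cite{JS}). They construct particular artinian Gorenstein rings, with finitely generated modules $X$ and $Y$ such that
$\Ext_R^i(X,Y)$ vanishes for large $i$ but not for all positive $i$. For those rings, the approximations of \cite{ET} turn such a pair
into a non-projective self-orthogonal module. Over many Gorenstein rings, however, no such finitely generated pair exists.

We answer the question for arbitrary modules completely. Recall that a module $M$ over a Gorenstein local ring is
\emph{Gorenstein projective} if and only if $\Ext_R^i(M,P)=0$ for all $i\geq 1$ and all projective modules $P$; see
\cite[Corollary 11.5.3]{EJ}.

\vskip 5pt

\noindent {\bf Theorem}. \emph{Let $R$ be a Gorenstein local ring which is a quotient of a regular local ring.
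The following statements are equivalent:
\begin{enumerate}
\item $R$ is a complete intersection;
\item every self-orthogonal $R$-module has finite projective dimension;
\item every self-orthogonal Gorenstein projective $R$-module is projective.
\end{enumerate}
The implication $(3)\Rightarrow(1)$ holds for every Gorenstein local ring.}

\vskip 5pt

Thus, among Gorenstein rings, none of the positive results above extends to arbitrary modules beyond complete intersections.
Our counterexamples are built by a transfinite process and need not be finitely generated. Theorem does \emph{not} settle the
Auslander--Reiten conjecture for finitely generated modules.

Section 2 contains the proof. If $R$ is not a complete intersection, we find a subalgebra of $\Ext_R^*(k,k)$ with a flat graded module
whose only homogeneous endomorphisms are the scalars. We realize the induced module as Tate cohomology, and show that it survives
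when self-extensions are killed. Section 3 gives a consequence for the vanishing of cohomology, and two examples.

\section{Proof of Theorem}

Graded modules are right modules, and their shifts are given by $N(j)^i=N^{i+j}$. For graded modules, $\Ext$ is the direct sum of the
graded extension groups of all degrees. Twisting the action of each homogeneous element $a$ by $(-1)^{\deg a}$ does not
change the isomorphism class of a graded module, so we ignore such twists.

Let $\mathcal S$ be a class of modules. A module $N$ is \emph{filtered by} $\mathcal S$ if it is the union of a continuous well-ordered
ascending chain of submodules $N_\alpha$ with $N_0=0$, such that each nonzero factor $N_{\alpha+1}/N_\alpha$ is isomorphic to a member of $\mathcal S$.

\begin{lem}\label{lem:ET}{\rm (\cite[Lemma 1 and Theorem 2]{ET})}
Let $\mathcal S$ be a set of modules over a ring.
\begin{enumerate}
\item Fix $i\geq 0$ and a module $Y$. If $\Ext^i(-,Y)$ vanishes on $\mathcal S$, then it vanishes on every module filtered by $\mathcal S$.
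\item Every module $X$ embeds in a module $M$ such that $M/X$ is filtered by $\mathcal S$ and $\Ext^1(-,M)$ vanishes on $\mathcal S$.
\end{enumerate}
\end{lem}

In (1), the case $i=0$ is clear, and the case $i>1$ follows from the case $i=1$ by taking cosyzygies of $Y$. The statement holds for graded modules as well.

We now recall three facts on the Yoneda algebra $U=\Ext^*_R(k,k)$.

\begin{enumerate}
\item[(U1)] $U$ is the universal enveloping algebra of a graded Lie algebra $L=\bigoplus_{i\geq 1}L^i$, the homotopy Lie algebra of $R$.
Each $L^i$ is finite dimensional, and squares of odd elements of $L$ lie in $L$. For an ordered homogeneous basis of $L$, the ordered
monomials in which no odd element is repeated form a basis of $U$; see \cite[Sections 10.1 and 10.2]{Av}.
\item[(U2)] If $R$ is not a complete intersection, then $L^i\neq 0$ for all $i\geq 1$; see \cite{Ha} or \cite[Theorem 7.3.1]{Av}.
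\item[(U3)] There is an integer $g\geq 0$ with $\Ext^g_U(k,U)\neq 0$; see \cite[Theorem B]{FHJLT}.
\end{enumerate}

Filter $U$ by the length of words in $L$. By (U1), the associated graded algebra $S$ is the tensor product of the polynomial algebra on
$L^{\rm even}$ and the exterior algebra on $L^{\rm odd}$. The leading term in $S$ of an element of $U$ is its \emph{symbol}.
We write $U_n$ for the subalgebra generated by the Lie ideal $L^{\geq n}$. Brackets denote graded commutators.

The algebra $U$ is a Hopf algebra in which the elements of $L$ are primitive, and each $U_n$ is a normal Hopf subalgebra.
Ordered monomials identify $U$ with $S$ as a coalgebra. Hence the primitive elements of $U_n$ are spanned by $L^{\geq n}$ together with,
when ${\rm char}\, k=p>0$, the powers $x^{p^j}$ of its even basis elements. It follows that a nonzero homogeneous primitive element $y\in U_n$
satisfies $[y,L]\subseteq L$. If $y$ has odd degree, it lies in $L$. If $y$ has even degree, its symbol is a polynomial in even basis
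elements whose degrees lie between $n$ and $\deg y$.

We call a homogeneous element $y\in U$ \emph{almost central} if $[y,L^{\geq N}]=0$ for some $N$. The next lemma is a variant of the
finiteness of the radical of $L$, proved in \cite{FHJLT}. We adapt the depth argument so that it covers all primitive elements in any characteristic.

\begin{lem}\label{lem:central}
For $n$ large enough, $U_n$ contains no nonzero homogeneous primitive element which is almost central.
\end{lem}

\begin{proof}
We first show that (U3) rules out the following situation:
\begin{enumerate}
\item[$(*)$] $B\subseteq U$ is a graded subalgebra over which $U$ is free on both sides, and $\mathcal C$ is a class of graded $B$-modules which
contains $k$ and is closed under submodules. For each $N\in\mathcal C$, we have $N\otimes_BU\in\mathcal C$ and $\Ext^j_B(N,U)=0$ for $j\leq g$.
\end{enumerate}
Indeed, let $N$ be a graded $U$-module whose restriction to $B$ lies in $\mathcal C$. The kernel $N'$ of $N\otimes_BU\rightarrow N$ is another such
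module, and there is an exact sequence
$$\Ext_U^{j-1}(N',U)\longrightarrow \Ext^j_U(N,U)\longrightarrow \Ext^j_B(N,U).$$
Induction on $j$ gives $\Ext_U^j(N,U)=0$ for all such $N$ and all $j\leq g$. For $N=k$ this contradicts (U3).

Suppose that every $U_n$ contains a nonzero almost central primitive element of even degree. Choose such elements
$y_t\in U_{n_t}$ for $0\leq t\leq g$ successively, with $n_t$ so large that the earlier elements have degree less than $n_t$ and commute with $U_{n_t}$.
The $y_t$ commute with each other, and their symbols are nonzero homogeneous polynomials in disjoint sets of even variables. So $S$ is free over the polynomial
algebra on these symbols. Lifting a basis shows that $B=k[y_0,\dots,y_g]$ is a polynomial algebra and that $U$ is free over it on both sides.

Let $\mathcal C$ consist of the graded $B$-modules on which each $y_t$ acts locally nilpotently. They are filtered by shifts of $k$. The Koszul complex
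and Lemma \ref{lem:ET}(1) give $\Ext^j_B(N,U)=0$ for $N\in\mathcal C$ and $j\leq g$. The derivation $\delta(u)=uy_t-y_tu$ preserves $L$,
raises degrees and kills $L^{\geq N}$ for some $N$. Thus it is locally nilpotent on $U$. The identity
$$uy_t^s=\sum_{i=0}^s\binom si\, y_t^{s-i}\,\delta^i(u)$$
then shows that $N\otimes_BU\in \mathcal C$ for $N\in\mathcal C$. This is $(*)$, a contradiction. Hence for large $n$ there is no such element of even degree in $U_n$.

Fix such an $n$, and let $V$ be the span of the almost central elements of $L^{\geq n}$. The Jacobi identity gives $[V,L]\subseteq V$, and
$V$ contains the squares of its odd elements. Since $V$ has no even part, it generates an exterior algebra $B$. By (U1), $U$ is free over $B$ on both sides.
Moreover $UV=VU$, so the class $\mathcal C$ of graded $B$-modules annihilated by $V$ is stable under $-\otimes_BU$.

Suppose that $V$ has an infinite homogeneous basis $v_1,v_2,\dots$. Let $B_t$ be the subalgebra generated by $v_1,\dots,v_t$. Then $k$ is the direct limit of
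the $B$-modules $k\otimes_{B_t}B$. Since $U$ is free, hence injective, over $B_t$, the group
$\Ext_B^j(k\otimes_{B_t}B,U)=\Ext_{B_t}^j(k,U)$ is zero for $j>0$ and equals $Uv_1\cdots v_t$ for $j=0$. In any fixed degree the latter
is zero for large $t$. The Milnor exact sequence yields $\Ext^j_B(k,U)=0$ for all $j$, and we are in $(*)$ again. So $V$ is finite dimensional, and
enlarging $n$ removes the odd elements as well.
\end{proof}

Until the proof of Theorem, we assume that $R$ is Gorenstein and is not a complete intersection. We fix $n$ as in Lemma \ref{lem:central} and set $A=U_n$.

\begin{lem}\label{lem:sequence}
There are homogeneous elements $z_1,z_2,\dots$ of $A$, of positive even degrees, with the following properties:
\begin{enumerate}
\item each $z_m$ is a non-zero-divisor in $A$, and for $t>m$ left multiplication by $z_t$ is injective on $A/Az_m$;
\item for each $N$, almost all $z_m$ lie in $U_N$;
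\item a homogeneous primitive element of $A$ which commutes with almost all $z_m$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
Take a sequence of positive integers in which each positive integer occurs infinitely often. For each term $d$ in turn, we perform one round of the following procedure.

At the start of the round, let $W$ be the finite dimensional space of primitive elements of degree $d$ in $A$.
Choose a nonzero $b\in L^\beta$, where $\beta\geq n$ exceeds the degrees of all the $z_m$ chosen so far. If $W\neq 0$, we require in addition that
$[W,b]\neq 0$, which is possible by Lemma \ref{lem:central}. Choose an even integer $\alpha>\beta+d$. By (U2) there are nonzero elements
$a\in L^\alpha$ and $c\in L^{2\alpha-\beta}$. The next term of our sequence is
$$z=a^2+bc.$$
Replace $W$ by $\{y\in W\mid [y,b]=0\}$. The round ends if $W=0$; otherwise we repeat the step.

Each round produces finitely many terms, and at least one. Property (2) is clear. All the elements $a,b,c$ that we choose have distinct degrees, so we may
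include them in a basis of $L$. The symbol $s_t$ of $z_t$ is a monic polynomial in an even variable which occurs in no other $s_m$.
Hence $s_t$ is a non-zero-divisor both on ${\rm gr}\, A$ and on ${\rm gr}\,A/(s_m)={\rm gr}(A/Az_m)$ for $m\neq t$. This proves (1).

Let $y\in A$ be primitive of degree $d$, and let $z=a^2+bc$ come from a round for $d$. The class of $[y,z]$ in the quadratic part of $S$ is
$$2a[y,a]+[y,b]c\pm b[y,c].$$
The three terms lie in $L^\alpha L^{\alpha+d}$, $L^{\beta+d}L^{2\alpha-\beta}$ and $L^\beta L^{2\alpha-\beta+d}$, respectively, and these
six degrees are distinct. So $[y,z]=0$ implies $[y,b]=0$. Therefore an element $y$ commuting with all the terms from one round for $d$ is zero. This proves (3).
\end{proof}

Set $w_m=z_m\cdots z_1$ and $D_m=\deg w_m$, with $w_0=1$. Let $F$ be the direct limit of
$$A\xrightarrow{\ z_1\cdot\ } A(D_1)\xrightarrow{\ z_2\cdot\ } A(D_2)\xrightarrow{\ z_3\cdot\ }\cdots.$$
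It is the union of free modules $e_mA$, where $e_{m-1}=e_mz_m$. In particular $e_0=e_mw_m$. We call a graded $A$-module \emph{torsion-free} if each $z_m$
acts injectively on it. The module $F$ is torsion-free, and so is every module filtered by shifts of $F$.

\begin{lem}\label{lem:brick}
Every homogeneous endomorphism of $F$ of nonzero degree is zero, and every endomorphism of degree zero is a scalar.
\end{lem}

\begin{proof}
Let $\phi$ be an endomorphism of degree $i$. For each large $m$ we may write $\phi(e_0)=e_mv$ with $v\in A$. Write $\phi(e_m)=e_lv'$ with $l\geq m$. The equality
$\phi(e_0)=\phi(e_m)w_m$ reads
$$z_l\cdots z_{m+1}v=v'w_m.$$
The left module $A/Aw_m$ has a finite filtration whose factors are shifts of $A/Az_j$ for $j\leq m$. By Lemma \ref{lem:sequence}(1), left multiplication by
$z_l\cdots z_{m+1}$ is injective on it. Hence $v=u_mw_m$ for some $u_m\in A^i$. As $F$ is torsion-free, we get $\phi(e_m)=e_mu_m$ for all large $m$. Consequently
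\begin{equation}\label{eq:comm}
z_{m+1}u_m=u_{m+1}z_{m+1}.
\end{equation}
This settles the case $i\leq 0$, because $A^0=k$ and $A^i=0$ for $i<0$.

Let $i>0$, and take $m$ so large that $z=z_{m+1}$ lies in $U_{i+1}$. Write $u=u_m$ and $\Delta(u)=\sum u_{(1)}\otimes u_{(2)}$, and let $\sigma$ be the antipode.
For $v\in A$ put $z\triangleleft v=\sum\sigma(v_{(1)})zv_{(2)}$. This element lies in $U_{i+1}$ by normality; no signs occur, since $z$ is even.
We have $zu=\sum u_{(1)}(z\triangleleft u_{(2)})$. By (U1), the multiplication map $A^{\leq i}\otimes_kU_{i+1}\rightarrow U$ is injective. So \eqref{eq:comm} gives
$$\sum u_{(1)}\otimes (z\triangleleft u_{(2)})=u_{m+1}\otimes z.$$
We compare the degrees of the first tensor factors. The part of degree $i$ gives $u_{m+1}=u$, so $u$ does not depend on $m$. The other parts give $z\triangleleft y=0$
for every element $y$ of positive degree in the graded subspace
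$$C=\{(f\otimes 1)\Delta(u)\mid f\in\Hom_k(A,k)\}.$$

Suppose that $u\neq 0$. Since $u\in C$, there is a nonzero homogeneous $y\in C$ of least positive degree. Coassociativity gives $\Delta(C)\subseteq A\otimes C$,
so $y$ is primitive. Then $zy-yz=z\triangleleft y=0$. This holds for almost all $m$, contrary to Lemma \ref{lem:sequence}(3). Hence $u=0$ and $\phi=0$.
\end{proof}

We need a transfinite version, for the shifts of $F$, of Ringel's process of simplification (\cite[1.2]{Ri}).

\begin{lem}\label{lem:wide}
Let $N$ and $N'$ be graded $A$-modules with given filtrations by shifts of $F$.
\begin{enumerate}
\item If there is a nonzero morphism $F(j)\rightarrow N$, then $F(j)$ is one of the factors of $N$.
\item For a morphism $f\colon N'\rightarrow N$, the module $\Ker f$ is filtered by factors of $N'$, and $\Coker f$ is filtered by factors of $N$.
\end{enumerate}
\end{lem}

\begin{proof}
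Call a graded submodule $K\subseteq N$ \emph{adapted} if each of the surjections
$$N_{\alpha+1}/N_\alpha\longrightarrow (N_{\alpha+1}+K)/(N_\alpha+K)$$
is zero or bijective. The kernel of this map is $(K\cap N_{\alpha+1})/(K\cap N_\alpha)$. So for adapted $K$, the induced chains filter both $K$ and $N/K$ by factors of $N$.
The union of a chain of adapted submodules is adapted. If $K$ is adapted in $N$ and $K'/K$ is adapted in $N/K$, then $K'$ is adapted in $N$.

Let $\phi\colon F(j)\rightarrow N$ be nonzero. Since $N$ is torsion-free and $e_0=e_mw_m$, we have $\phi(e_0)\neq 0$. Choose $\alpha$ with
$\phi(e_0)\in N_{\alpha+1}\setminus N_\alpha$. Since $N/N_{\alpha+1}$ is torsion-free, the whole image of $\phi$ lies in $N_{\alpha+1}$. The induced map
$F(j)\rightarrow N_{\alpha+1}/N_\alpha$ is nonzero, so it is bijective by Lemma \ref{lem:brick}. This proves (1). It also shows that $\phi$ is injective and has adapted image.

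For (2), set $K_\beta=f(N'_\beta)$. If $K_\beta$ is adapted, then the previous paragraph applies to the map $N'_{\beta+1}/N'_\beta\rightarrow N/K_\beta$. This map
is therefore zero or injective, and its image $K_{\beta+1}/K_\beta$ is adapted. By transfinite induction, the image of $f$ is adapted in $N$. The same dichotomy says that
$\Ker f$ is adapted in $N'$.
\end{proof}

Let $\mathcal W$ be the class of graded $A$-modules filtered by $\{F(-j)\mid j\geq 0\}$. It is closed under extensions, direct sums and the shift $(-1)$.
By Lemma \ref{lem:wide} it is closed under cokernels, and hence under direct limits.

We next recall Tate cohomology from \cite[Chapters 4--6]{Bu}. Let $T$ be a complete resolution of $k$ by finitely generated free modules. For an $R$-module $N$ set
$$H(N)=\bigoplus_{i\in\mathbb Z}H^i\Hom_R(T,N).$$
This is a graded module over the graded algebra $\widehat U$ of endomorphisms of $T$ up to homotopy. There is an algebra homomorphism $U\rightarrow\widehat U$,
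which is bijective in degrees larger than $\dim R$. Thus $H(N)$ is a graded $A$-module. The functor $H$ commutes with direct limits, turns short exact sequences into long exact
sequences, and vanishes on modules of finite projective dimension. In particular, a syzygy $\Omega N$ satisfies $H(\Omega N)\simeq H(N)(-1)$.

\begin{lem}\label{lem:realize}
There is a Gorenstein projective $R$-module $X$ such that $H(X)$ belongs to $\mathcal W$ and contains $F$.
\end{lem}

\begin{proof}
The element $z_m$ is represented by a chain map $T[D_{m-1}]\rightarrow T[D_m]$. Taking cokernels in degree zero gives finitely generated maximal Cohen--Macaulay
modules $X_m$ with $H(X_m)\simeq\widehat U(D_m)$, and maps $X_{m-1}\rightarrow X_m$ inducing left multiplication by $z_m$. After adding free summands to
the $X_m$ successively, we may assume that these maps are injective with maximal Cohen--Macaulay cokernels. Their union $X$ is Gorenstein projective by
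Lemma \ref{lem:ET}(1). For fixed $i$ we have $\widehat U^{i+D_m}=U^{i+D_m}$ when $m$ is large. Hence
$$H(X)\simeq\varinjlim U(D_m)\simeq F\otimes_AU.$$

By (U1), $U$ is a free left $A$-module on the ordered monomials $\mu$ in the basis elements of $L$ of degree less than $n$. Let $G_s$ be the left $A$-span of those of length at most $s$, and put $G_{-1}=0$.
Since $L^{\geq n}$ is an ideal, induction on $s$ shows that $G_s$ is an $A$-$A$-bimodule, and that $[\mu,a]\in G_{s-1}$ for $\mu$ of length $s$ and $a\in A$.
So the submodules $F\otimes_AG_s$ exhaust $F\otimes_AU$, and their successive quotients are direct sums of the modules $F(-\deg\mu)$. The first of these submodules is $F$.
\end{proof}

\vskip 10pt

\noindent {\bf Proof of Theorem.}\quad $(1)\Rightarrow(2)$. Write $R=Q/(f_1,\dots,f_c)$, where $Q$ is regular local and the $f_j$ form a regular sequence.
Let $M$ be self-orthogonal. Since $Q$ has finite global dimension, $C=R\otimes^{\mathbf L}_QM$ is represented by a bounded complex of projective $R$-modules.
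The Koszul complex shows that $H_j(C)=\Tor^Q_j(R,M)$ is a direct sum of $\binom cj$ copies of $M$. Consider the triangle
$$\tau_{\geq 1}C\longrightarrow C\longrightarrow M\longrightarrow(\tau_{\geq 1}C)[1].$$
Its last morphism is zero, because $\Ext_R^{j+1}(M,H_j(C))=0$ for $j\geq 1$. Thus $M$ is a direct summand of $C$ in the derived category, and so has finite projective dimension.

$(2)\Rightarrow(3)$. A Gorenstein projective module of finite projective dimension is projective.

$(3)\Rightarrow(1)$. Let $R$ be any Gorenstein local ring which is not a complete intersection. Take $X$ as in Lemma \ref{lem:realize}, and let
$\mathcal S=\{\Omega^jX\mid j\geq 0\}$ be the set of syzygies in a fixed projective resolution. By Lemma \ref{lem:ET}(2) there is an exact sequence
$$0\longrightarrow X\longrightarrow M\longrightarrow N\longrightarrow 0$$
such that $N$ is filtered by $\mathcal S$ and $\Ext_R^1(-,M)$ vanishes on $\mathcal S$. Then $M$ is filtered by $\mathcal S$ as well. For $i\geq 1$ and $j\geq 0$ we have
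$$\Ext_R^i(\Omega^jX,M)\simeq\Ext^1_R(\Omega^{i+j-1}X,M)=0.$$
So $M$ is self-orthogonal by Lemma \ref{lem:ET}(1). The same lemma shows that $M$ is Gorenstein projective.

We claim that $H(N)\in\mathcal W$, and prove by induction on $\alpha$ that $H(N_\alpha)\in\mathcal W$. At a limit ordinal we use that $H$ commutes with direct limits.
For a successor, set $E=H(N_{\alpha+1}/N_\alpha)$. This module is zero or isomorphic to $H(X)(-j)$ for some $j\geq 0$, so it lies in $\mathcal W$. There is an exact sequence
$$E(-1)\longrightarrow H(N_\alpha)\longrightarrow H(N_{\alpha+1})\longrightarrow E\longrightarrow H(N_\alpha)(1).$$
By Lemma \ref{lem:wide}(2), the cokernel of the first map is filtered by factors of $H(N_\alpha)$, and the kernel of the last map is filtered by factors of $E$. Both lie in $\mathcal W$,
and hence so does $H(N_{\alpha+1})$. This proves the claim.

If $M$ were projective, then $H(M)=0$ and so $H(N)\simeq H(X)(1)$. Thus $F(1)$ would embed in a module filtered by $\{F(-j)\mid j\geq 0\}$. This is impossible by
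Lemmas \ref{lem:wide}(1) and \ref{lem:brick}. Therefore $M$ is not projective, and (3) fails. \hfill $\square$

\vskip 10pt

In dimension zero, Theorem gives the exact range of Tachikawa's second conjecture for arbitrary modules.

\begin{cor}\label{cor:artin}
A commutative artinian Gorenstein local ring is a complete intersection if and only if all of its self-orthogonal modules are free.
\end{cor}

\begin{proof}
Such a ring is a quotient of a regular local ring by Cohen's structure theorem. Its projective modules are injective, so every module is Gorenstein projective.
\end{proof}

\section{Examples}

We begin with a consequence for the vanishing of cohomology. Auslander's condition on a module $M$ asks for a bound, depending only on $M$, on the last nonvanishing
group $\Ext^i_R(M,Y)$ whenever a last one exists. The rings in \cite{JS} were constructed so that it fails for finitely generated modules. For arbitrary modules, no
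special construction of the ring is needed.

\begin{prop}\label{prop:AC}
Let $R$ be a Gorenstein local ring which is not a complete intersection. There are Gorenstein projective modules $M$ and $Y_1,Y_2,\dots$ such that, for each $r\geq 1$,
$$\Ext_R^r(M,Y_r)\neq 0\quad\mbox{and}\quad \Ext_R^i(M,Y_r)=0\ \mbox{ for all }\ i>r.$$
\end{prop}

\begin{proof}
Let $M$ be a non-projective self-orthogonal Gorenstein projective module, and set $Y_r=\Omega^rM$. Dimension shifting gives
$\Ext^i_R(M,Y_r)\simeq\Ext_R^{i-r}(M,M)=0$ for $i>r$, and $\Ext^r_R(M,Y_r)\simeq\Ext^1_R(M,\Omega M)$. The last group is nonzero, since $M$ is not projective.
\end{proof}

In both of the following examples the conjecture is known for finitely generated modules. Hence the modules produced by Theorem are necessarily infinitely generated.

\begin{exm}
Let $k$ be any field and let
$$R=k[x,y,z]/(xy,\ xz,\ yz,\ x^2-y^2,\ x^2-z^2).$$
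This is a Gorenstein algebra with basis $1,x,y,z,x^2$. It is not a complete intersection, because an artinian complete intersection of embedding dimension three has length
at least eight. Its radical has cube zero, so its finitely generated self-orthogonal modules are free (\cite{Ho, HSV}). By Corollary \ref{cor:artin}, it nevertheless has a
self-orthogonal module which is not free.

There is no smaller example. A Gorenstein local ring of length at most four has embedding dimension at most two, and is therefore a complete intersection.
\end{exm}

The second example is a normal domain.

\begin{exm}
Let $k$ have characteristic zero, and let $R\subseteq k[[x,y,z]]$ be the subring of power series whose terms have total degree divisible by three. It is a complete normal Gorenstein
domain of dimension three, embedding dimension ten and multiplicity nine. A complete intersection of codimension seven has multiplicity at least $2^7$, so $R$ is not one.

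The Auslander--Reiten conjecture holds for finitely generated $R$-modules by \cite{HL, Ar}. On the other hand, Theorem provides an $R$-module $M$ of infinite projective dimension
with $\Ext^i_R(M,M\oplus P)=0$ for all $i\geq 1$ and all projective modules $P$.
\end{exm}

\begin{thebibliography}{99}

\bibitem{Ar} T. Araya, \emph{The Auslander--Reiten conjecture for Gorenstein rings}, Proc. Amer. Math. Soc. {\bf 137} (2009), 1941--1944.

\bibitem{ADS} M. Auslander, S. Ding and {\O}. Solberg, \emph{Liftings and weak liftings of modules}, J. Algebra {\bf 156} (1993), 273--317.

\bibitem{AR} M. Auslander and I. Reiten, \emph{On a generalized version of the Nakayama conjecture}, Proc. Amer. Math. Soc. {\bf 52} (1975), 69--74.

\bibitem{Av} L.L. Avramov, \emph{Infinite free resolutions}, in: Six Lectures on Commutative Algebra, Progr. Math. {\bf 166}, Birkh\"auser, 1998, 1--118.

\bibitem{BM} B. B\"ohmler and R. Marczinzik, \emph{Tor and Ext vanishing results for commutative Artinian rings}, arXiv:2608.09701.

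\bibitem{Bu} R.O. Buchweitz, \emph{Maximal Cohen--Macaulay Modules and Tate Cohomology}, Math. Surveys Monogr. {\bf 262}, Amer. Math. Soc., 2021.

\bibitem{CX} H. Chen and C. Xi, \emph{Homological theory of self-orthogonal modules}, Trans. Amer. Math. Soc. (2025).

\bibitem{ET} P.C. Eklof and J. Trlifaj, \emph{How to make Ext vanish}, Bull. London Math. Soc. {\bf 33} (2001), 41--51.

\bibitem{EJ} E.E. Enochs and O.M.G. Jenda, \emph{Relative Homological Algebra}, de Gruyter Exp. Math. {\bf 30}, de Gruyter, 2000.

\bibitem{FHJLT} Y. F\'elix, S. Halperin, C. Jacobsson, C. L\"ofwall and J.C. Thomas, \emph{The radical of the homotopy Lie algebra}, Amer. J. Math. {\bf 110} (1988), 301--322.

\bibitem{Ha} S. Halperin, \emph{The non-vanishing of the deviations of a local ring}, Comment. Math. Helv. {\bf 62} (1987), 646--653.

\bibitem{Ho} M. Hoshino, \emph{Modules without self-extensions and Nakayama's conjecture}, Arch. Math. {\bf 43} (1984), 493--500.

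\bibitem{HL} C. Huneke and G.J. Leuschke, \emph{On a conjecture of Auslander and Reiten}, J. Algebra {\bf 275} (2004), 781--790.

\bibitem{HSV} C. Huneke, L.M. \c{S}ega and A.N. Vraciu, \emph{Vanishing of Ext and Tor over some Cohen--Macaulay local rings}, Illinois J. Math. {\bf 48} (2004), 295--317.

\bibitem{JS} D.A. Jorgensen and L.M. \c{S}ega, \emph{Nonvanishing cohomology and classes of Gorenstein rings}, Adv. Math. {\bf 188} (2004), 470--490.

\bibitem{OA} OpenAI, \emph{A counterexample to Tachikawa's second conjecture}, preprint, 2026, github.com/openai/math.

\bibitem{Ri} C.M. Ringel, \emph{Representations of $K$-species and bimodules}, J. Algebra {\bf 41} (1976), 269--302.

\bibitem{Sc} R. Schulz, \emph{Boundedness and periodicity of modules over QF rings}, J. Algebra {\bf 101} (1986), 450--469.

\bibitem{Ta} H. Tachikawa, \emph{Quasi-Frobenius Rings and Generalizations}, Lecture Notes in Math. {\bf 351}, Springer, 1973.

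\end{thebibliography}

\end{document}
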